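# Marked GUE corners in Aztec diamonds of arbitrary period, with a sharp total variation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Aztec diamonds of order $n$ whose edge weights have an arbitrary period $k$ along one side and need not be periodic in the other direction. We prove that the dimers on the first $m$ levels are within $Cm^{5/2}/\sqrt n$, in total variation, of discretized independent GUE-corners processes with independent marks, one process for each turning point. For a single turning point we prove a matching lower bound. The results cover all positive doubly periodic weights and prove conjectures of Berggren–Bradinoff and Robert–Ruelle.

## 1. Results

### 1.1. Previous work

Johansson and Nordenstam [JN] proved that the uniform Aztec diamond converges to the GUE-corners process near a turning point; see also [FF]. Robert and Ruelle [RR] extended this to biased and to two-periodic weights. For general two-periodic weights with a bias they predicted a marked limit [RR, §4].

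The strongest result I know for periodic Aztec diamonds is due to Berggren and Bradinoff [BB]. They treat a family of $2\times\ell$ periodic weights with one turning point per side and a spectral curve of maximal genus. Their limit is the GUE-corners process with independent Bernoulli marks. They conjecture that vertical period $k$ gives independent marks with $k$ values.

Several turning points on one side have been studied for Schur processes, by Mkrtchyan [Mk] and Li [Li]. For uniform lozenge tilings of general domains, see [AG]. All these results concern a fixed number of levels.

This paper allows every period $k$, assumes nothing about a spectral curve, and drops horizontal periodicity. It allows several turning points. It also gives a sharp total variation estimate for a growing number of levels, which to my knowledge is new even for uniform weights.

### 1.2. The model

The Aztec diamond graph of order $n$ has

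- black vertices $(j,x)$, $1\le j\le n$, $0\le x\le n$, placed at $(j-\frac12,x)$;
- white vertices $(j,y)$, $0\le j\le n$, $1\le y\le n$, placed at $(j,y-\frac12)$.

Edges join nearest neighbours. Each edge lies on exactly one of the faces centred at $(j-\frac12,y-\frac12)$, $1\le j,y\le n$. The SW, NW, SE and NE edges of that face have weights $a_j(y),b_j(y),c_j(y),d_j(y)$. A perfect matching has probability proportional to the product of its edge weights. We always assume:

**(A)** The weights are $k$-periodic in $y$ and lie in $[\varepsilon,1/\varepsilon]$.

The weights may depend on $n$. Constants $c,C>0$ depend only on $k$ and $\varepsilon$. Extend the weights periodically to $y\in\mathbb Z$, and define
$$\theta_j=\frac1k\sum_{y=1}^k\log\frac{a_j(y)}{b_j(y)},\qquad h_j(0)=1,\quad \frac{h_j(y)}{h_j(y-1)}=\frac{a_j(y)}{b_j(y)},\qquad H_j=b_jh_j. \tag{1}$$
Thus $h_j(y+k)=e^{k\theta_j}h_j(y)$. Let $S_j,D_j$ be the $\mathbb Z\times\mathbb Z$ matrices whose nonzero entries are
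$$S_j(y,y)=d_j(y),\quad S_j(y-1,y)=c_j(y),\qquad D_j(y,y)=b_j(y),\quad D_j(y-1,y)=-a_j(y).$$

Exactly $j$ dimers join black column $j$ to white column $j$. These are the *particles on level $j$*. List their black and white endpoints from bottom to top as $(x^j_r,y^j_r)$, $1\le r\le j$. The $x$'s are the particles of [RR]. The $y$'s are those of [BB], up to a reflection and a shift by one.

Let $\mathbb P_m$ be the law of the particles on levels $1,\dots,m$. Put
$$K(\zeta)=\log\mathbb E\,e^{(\zeta-\theta_1)x^1_1},\qquad \mu_\vartheta=K'(\vartheta),\qquad \sigma_\vartheta^2=K''(\vartheta),\qquad [\xi]_\vartheta=k\Big\lfloor\frac{\mu_\vartheta+\sigma_\vartheta\xi}{k}\Big\rfloor .$$
Proposition 8 shows that $cn\le\sigma_{\theta_j}^2\le Cn$.

The GUE-corners process consists of the eigenvalues $\xi^g_1\le\dots\le\xi^g_g$ of the $g\times g$ corners of a GUE matrix with entries of variance one.

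### 1.3. One turning point

Suppose $\theta_1=\dots=\theta_{m+1}=\vartheta$. On the $2k$ pairs $(x,y)$ with $0\le y<k$ and $x\in\{y-1,y\}$, define the probability law
$$\pi_j(x,y)\propto \frac{h_j(x)S_j(x,y)}{H_{j+1}(y)}. \tag{2}$$
Give each point $\xi^j_r$ of a GUE-corners process an independent mark of law $\pi_j$. Add $[\xi^j_r]_\vartheta$ to both coordinates of the mark and call the result $(x^j_r,y^j_r)$. Let $\mathbb Q_m$ be the law of the first $m$ levels of this array.

**Theorem 1.** Assume (A), $2\le m<n$, and $\theta_1=\dots=\theta_{m+1}$. Then
$$c\min\Big(1,\frac{m^{5/2}}{\sqrt n}\Big)\le d_{TV}(\mathbb P_m,\mathbb Q_m)\le C\,\frac{m^{5/2}}{\sqrt n}.$$

So this approximation holds in total variation exactly when $m=o(n^{1/5})$.

### 1.4. Several turning points

Let $\Theta=\{\theta_1,\dots,\theta_m\}$, and call its elements *colours*. We assume:

**(B)** Distinct colours differ by at least $\varepsilon$.

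Then $|\Theta|\le C$. Let $m_\vartheta=\#\{l\le m:\theta_l=\vartheta\}$ and $g_j=\#\{l\le j:\theta_l=\theta_j\}$. Let $j^+$ be the first $l\in(j,m]$ with $\theta_l=\theta_j$, or $m+1$ if there is none.

Colour the particles on level $l$, from bottom to top, by $\theta_1,\dots,\theta_l$ arranged in increasing order. Each level $l\in[j,j^+)$ has exactly $g_j$ particles of colour $\theta_j$. For $i\le g_j$, the *thread* $\Gamma_{j,i}$ consists of the $i$-th lowest of them on each of these levels. The threads partition the particles.

By the interlacing (5) below, such a thread $\Gamma=(x_l,y_l)_{j\le l<j^+}$ satisfies
$$y_l-x_l\in\{0,1\},\qquad x_l<y_{l-1}\ \text{ if }\theta_l>\theta_j,\qquad x_l\ge y_{l-1}\ \text{ if }\theta_l<\theta_j. \tag{3}$$
Give any integer sequence satisfying (3) the weight
$$\mathrm{wt}_j(\Gamma)=h_j(x_j)\prod_{j\le l<j^+}S_l(x_l,y_l)\prod_{j<l<j^+}\frac{h_l(x_l)}{H_l(y_{l-1})}\cdot t_j(y_{j^+-1}). \tag{4}$$
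Here $t_j=1/H_{j^+}$ if $j^+\le m$. Otherwise $t_j=\tau_{\theta_j}$, where $\tau_\vartheta$ is a positive function with $\tau_\vartheta(y+k)=e^{-k\vartheta}\tau_\vartheta(y)$. The weight (4) is invariant under translation by $k$.

A *mark* is a sequence satisfying (3) with $0\le y_{j^+-1}<k$. The total weight $W_j$ of the marks is finite, as the proof of Lemma 11 shows. Put $\pi_j=\mathrm{wt}_j/W_j$.

Take independent GUE-corners processes $\xi(\vartheta)$, $\vartheta\in\Theta$. Let $\mathbb Q_m$ be the law of the array in which $\Gamma_{j,i}$ is an independent mark of law $\pi_j$, translated by $[\xi^{g_j}_i(\theta_j)]_{\theta_j}$.

**Theorem 2.** Assume (A), (B) and $1\le m\le n$. The functions $\tau_\vartheta$ can be chosen so that
$$d_{TV}(\mathbb P_m,\mathbb Q_m)\le C\,m^{5/2}/\sqrt n .$$

The functions $\tau_\vartheta$ are given in (15). They affect only the threads that reach level $m$. The upper bound in Theorem 1 follows by applying Theorem 2 to $m+1$ levels and forgetting the last.

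### 1.5. Doubly periodic weights

Fix any positive weights that are $k$-periodic in $y$ and $\ell$-periodic in $j$. Then (A) and (B) hold for some $\varepsilon$. For a banded $k$-periodic matrix $B$, set $\hat B(z)_{y,y'}=\sum_iB(y+ki,y')z^i$ for $1\le y,y'\le k$. Let
$$T(z)=\hat D_1^{-1}\hat S_1\cdots\hat D_\ell^{-1}\hat S_\ell .$$
For $z>0$, let $w(z)$ be the eigenvalue of $T(z)$ of largest modulus. Let $\mathcal R$ be the compact Riemann surface of this algebraic function.

Write $(w)_0$ for the divisor of zeros of $w$ and $(z)_\infty$ for the divisor of poles of $z$. We show in §7 that $\mathcal D=\frac1\ell(w)_0-\frac1k(z)_\infty$ has degree zero. Let $\mathcal G$ be its logarithmic potential, so that $\Delta\mathcal G=2\pi\mathcal D$. Let $G(\theta)$ be the value of $\mathcal G$ at the point $(e^{k\theta},w(e^{k\theta}))$.

**Theorem 3.** For fixed doubly periodic weights, $\mu_\vartheta=nG'(\vartheta)+O(1)$ and $\sigma_\vartheta^2=nG''(\vartheta)+O(1)$ as $n\to\infty$.

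Applying Theorem 2 to $m+\ell$ levels gives the following.

**Corollary 4.** Fix any positive doubly periodic weights and any $m$. Consider the threads starting on levels $j\le m$. Centre those of colour $\vartheta$ at $nG'(\vartheta)$ and scale them by $\sqrt{nG''(\vartheta)}$. Their positions and marks converge jointly in law to independent GUE-corners processes, one for each colour, with independent marks. The law of the marks is given by (4) with $t_j=1/H_{j^+}$.

The case of one colour proves the conjecture of [BB]. The prediction of [RR] is derived in §8.

### 1.6. Method

The law $\mathbb P_m$ involves a minor on $m$ consecutive columns of a totally nonnegative matrix. The main step is a comparison (Lemma 9) that replaces these columns by translates of a single column. The new measure has an explicit partition function, and its asymptotics reduce to sums of independent Bernoulli variables.

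The telescoping in Lemma 5 adapts [RR] and [FF]. The refactorization in Proposition 6 is domino shuffling [Pr] in the matrix form of [CD]; related path descriptions appear in [DV]. Deducing normal limits from real zeros is a classical idea of Harper. The use of the spectral curve in Theorem 3 is in the spirit of [BBo].

## 2. Exact formulas

All matrices below are banded and satisfy $B(x+k,y+k)=B(x,y)$. They act on finitely supported functions and commute with the shift $Ef(y)=f(y+k)$.

A *sum matrix* has positive entries at $(y,y)$ and $(y-1,y)$, and zeros elsewhere. A *difference matrix* is the same, except that its entries at $(y-1,y)$ are negative. For a difference matrix $D$, define $\theta,h,H$ as in (1), call $\theta$ its *exponent*, and put
$$A(y,x)=\frac{h(x)}{H(y)}\,\mathbf 1_{y\le x<y+k}.$$
Since $h(x)a(x+1)=H(x+1)$, we have
$$h(x)\,Df(x)=H(x)f(x)-H(x+1)f(x+1),\qquad\text{and hence}\qquad DA=1-e^{k\theta}E.$$
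Write $A_j$ for the matrix associated with $D_j$.

An integer array $\omega=(x^j_r,y^j_r)_{r\le j\le m}$ is *valid* if
$$y^j_r-x^j_r\in\{0,1\},\qquad x^j_r<y^{j-1}_r\le x^j_{r+1},\qquad y^m_1<\dots<y^m_m. \tag{5}$$
For valid arrays put
$$L_m(\omega)=\prod_{j=1}^m\frac{\prod_{r\le j}h_j(x^j_r)S_j(x^j_r,y^j_r)}{\prod_{r<j}H_j(y^{j-1}_r)},$$
and put $L_m=0$ otherwise.

The edges between white column $j-1$ and black column $j$ form a path. Delete the vertices $x^j_r$ and $y^{j-1}_r$ from it. What remains has a perfect matching exactly when the deleted vertices alternate as in (5), and that matching is unique. It uses $a_j(y)$ for $y^{j-1}_{r-1}<y\le x^j_r$, where $y_0^{j-1}=0$, and $b_j(y)$ for the other remaining $y$.

Hence matchings of the diamond correspond to valid arrays of depth $n$ with $y^n=(1,\dots,n)$, and their weights are proportional to $L_n$.

**Lemma 5.** Let $f_1,\dots,f_j,f'_2,\dots,f'_j$ be finitely supported, with $S_jf_p=D_jf'_p$ for $p\ge2$. For every array $\omega'$ of depth $j-1$,
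$$\sum_{\omega\text{ extending }\omega'}L_j(\omega)\det[f_p(y^j_r)]=\langle h_j,S_jf_1\rangle\,L_{j-1}(\omega')\det[f'_p(y^{j-1}_r)],$$
where $\langle h,f\rangle=\sum_xh(x)f(x)$.

*Proof.* We may assume $\omega'$ is valid. A minor of a bidiagonal matrix is the product of its diagonal entries. By Cauchy–Binet, the sum over $y^j$ therefore gives $\det[h_j(x^j_r)\,S_jf_p(x^j_r)]$.

The variables $x^j_r$ range independently over consecutive intervals that partition $\mathbb Z$. Sum each row over its interval, then replace each row by the sum of the rows up to it. For $r<j$ and $p\ge2$, the entry telescopes to $-H_j(y^{j-1}_r)f'_p(y^{j-1}_r)$. The last row becomes $(\langle h_j,S_jf_1\rangle,0,\dots,0)$.

Expand along the last row. The signs cancel, and the factors $H_j$ cancel those in $L_j$. ∎

Let $I_j=(n-j+1,\dots,n)$.

**Proposition 6.** There are products $P_j$ of $n-j$ sum matrices, and difference matrices $\tilde D_j$ of exponent $\theta_j$, such that
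$$D_jP_{j-1}=S_jP_j\tilde D_j. \tag{6}$$
Moreover, $\mathbb P_m(\omega)\propto L_m(\omega)\det P_m(y^m,I_m)$.

*Proof.* Let $D$ be a difference matrix with weights $a,b$, and $B$ a sum matrix with weights $c,d$, placed as in §1.2. Put $s=ad+bc$ and
$$B'(y,y)=\tfrac ds(y),\quad B'(y-1,y)=\tfrac cs(y-1),\qquad D'(y,y)=\tfrac bs(y),\quad D'(y-1,y)=-\tfrac as(y-1).$$
Comparing the three nonzero diagonals gives $DB'=BD'$. Also $D'$ has the same exponent as $D$. Start from $P_n=1$, and apply this identity successively to the factors of $S_jP_j$. This constructs $P_{j-1}$ and $\tilde D_j$.

The formula for $\mathbb P_m$ holds for $m=n$. To pass from $j$ to $j-1$, use Lemma 5. Take for $f_1$ column $n-j+1$ of $P_j$. For $p\ge2$, take for $f_p$ and $f'_p$ column $n-j+p$ of $P_j\tilde D_j$ and of $P_{j-1}$, respectively. The $f_p$ arise from the columns $I_j$ of $P_j$ by an invertible triangular change, which multiplies the determinant by a constant. ∎

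## 3. Zeros and cumulants

Let $P$ be a product of at least $k$ sum matrices. Define
$$M_{r,p}(\zeta)=\sum_{y\equiv r\ (\mathrm{mod}\ k)}P(y,p)\,e^{\zeta(y-p)} .$$
This depends only on $r,p$ modulo $k$. The same definition applies to any periodic matrix, and $P\mapsto M$ is multiplicative.

**Lemma 7.** If $|\operatorname{Im}\zeta|<\pi/k$, all the $M_{r,p}(\zeta)$ are nonzero. The angle between any two of them is at most $2k|\operatorname{Im}\zeta|$.

*Proof.* By conjugation, assume $\eta=\operatorname{Im}\zeta\ge0$. For $f\ge0$ put $\hat f_y=\sum_if(y+ki)e^{ki\zeta}$. Call $f$ *ordered* if there is a nonincreasing real sequence $(\alpha_y)$, with $\alpha_{y-k}=\alpha_y+k\eta$, such that $\hat f_y\in e^{\mathrm i\alpha_y}(0,\infty)$ unless $f$ vanishes on $y+k\mathbb Z$.

The unit mass at $p$ is ordered, with $\alpha_y=(p-y)\eta$. If $f$ is ordered and $B$ is a sum matrix, then
$$\widehat{Bf}_y=B(y,y)\hat f_y+B(y,y+1)\hat f_{y+1},\qquad 0\le\alpha_y-\alpha_{y+1}\le k\eta<\pi.$$
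So $Bf$ is ordered, with new angles $\alpha'_y\in[\alpha_{y+1},\alpha_y]$. Thus every column of $P$ is ordered. Each column meets every residue class, so $M_{r,p}\ne0$.

For $r\le r'<r+k$, an argument of $M_{r,p}/M_{r',p}$ is
$$\alpha_r-\alpha_{r'}-(r'-r)\eta\in[-k\eta,k\eta].$$
The matrix $P^*(y,p)=P(-p,-y)$ is also a product of sum matrices, and $M^*_{r,p}=M_{-p,-r}$. So changing $p$ also changes the angle by at most $k\eta$. ∎

Let $\mathcal C(P)$ be the set of nonzero combinations, with nonnegative coefficients, of the functions $e^{-s\zeta}M_{r,p}(\zeta)$, $0\le s\le k$. On the strip $\Sigma=\{|\operatorname{Im}\zeta|<\pi/(12k)\}$, any $F,F'\in\mathcal C(P)$ are zero-free and satisfy $|\arg(F/F')|<\pi/4$. A holomorphic function with bounded imaginary part on $\Sigma$ has bounded derivatives on $\mathbb R$. Hence
$$|(\log F-\log F')^{(i)}|\le C\quad\text{on }\mathbb R,\qquad i=1,2. \tag{7}$$

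For $m\le n-k$, let $\phi$ be column $n$ of $P_m$, and write
$$e^{K_y(\zeta)}=\sum_{y'\equiv y\ (\mathrm{mod}\ k)}\phi(y')e^{\zeta y'} .$$
By Lemma 7 this is an exponential times a polynomial in $e^{k\zeta}$ with only negative zeros. So $K_y$ is an affine function plus at most $n$ terms $\log(1+\rho e^{k\zeta})$ with $\rho>0$. Termwise estimates give
$$|K_y^{(i)}|\le Cn\ \text{ on }\Sigma\quad(2\le i\le4),\qquad |K_y'''|\le kK_y''\ \text{ on }\mathbb R. \tag{8}$$
The identity $|1-q+qe^{\mathrm iu}|^2=1-2q(1-q)(1-\cos u)$ gives, for real $\theta$ and $u$,
$$\big|e^{K_y(\theta+\mathrm iu)-K_y(\theta)}\big|\le\exp\big(-k^{-2}K_y''(\theta)(1-\cos ku)\big). \tag{9}$$

**Proposition 8.**

(a) If $m\le n-k$, then $|K_y^{(i)}-K^{(i)}|\le Cm$ on $\mathbb R$ for $i=1,2$.

(b) We have $cn\le K''(\theta)\le Cn$ for $|\theta|\le2\log(1/\varepsilon)$. This interval contains every $\theta_j$.

*Proof.* (a) By Proposition 6, $\mathbb P(x^1_1=x)\propto h_1(x)(S_1P_1)(x,n)$. Since $h_1(x)e^{-\theta_1x}$ is periodic, $e^{K(\zeta)-n\zeta}\in\mathcal C(P_1)$. Also $e^{K_y(\zeta)-n\zeta}\in\mathcal C(P_m)$.

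Multiply (6) on the right by the matrix $\tilde A_j$ associated with $\tilde D_j$. This gives
$$D_jP_{j-1}\tilde A_j=(1-e^{k\theta_j}E)S_jP_j=D_jA_jS_jP_j.$$
Since $D_j$ is injective on finitely supported functions, $P_{j-1}\tilde A_j=A_jS_jP_j$. The function $M_{0,0}$ of this matrix lies in both $\mathcal C(P_{j-1})$ and $\mathcal C(P_j)$. Now apply (7) $m$ times.

(b) We first show that, for a constant $C_1$,
$$\mathbb P(x^1_1=0)\ge e^{-C_1n},\qquad \mathbb P(x^1_1=n)\ge e^{-C_1n}. \tag{10}$$
In the array of a matching, replace $(x^j_1,y^j_1)$ by $(0,1)$ for every $j$. The result is again the array of a matching. By (5), the sequence $x^j_1$ is nonincreasing in $[0,n]$. So the map is at most $8^n$-to-one, and $\sum_j(y^{j-1}_1-x^j_1)\le2n$. The last bound shows that $L_n$ changes by a factor $e^{O(n)}$. This proves the first inequality. The second follows by reflecting the diamond.

We have $K(\theta_1)=0$. For $u=4C_1$, (10) gives $K(\theta_1-u)\ge-C_1n$ and $K(\theta_1+u)\ge(u-C_1)n$. By convexity,
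$$K'(\theta_1-u)\le n/4,\qquad K'(\theta_1+u)\ge3n/4.$$
So $K''\ge cn$ at some point of $[\theta_1-u,\theta_1+u]$.

For large $n$, part (a) with $m=1$ transfers this bound to $K_y''$. The inequality $|K_y'''|\le kK_y''$ extends it to the required interval, and (a) transfers it back. The upper bound follows from (8) and (a). For bounded $n$, the claim follows directly from (10), because $K''$ is the variance of a tilt of $x^1_1$. ∎

## 4. The comparison lemma

For an increasing $m$-tuple $I$, define a probability measure by
$$\mathbb P^I(\omega)\propto L_m(\omega)\det P_m(y^m,I).$$
These weights are nonnegative and finitely supported. They are positive on valid arrays with $y^m=I$. We have $\mathbb P_m=\mathbb P^{I_m}$. Order tuples and arrays coordinatewise.

**Lemma 9.** If $I_-\le I\le I_+$, then $d_{TV}(\mathbb P^I,\mathbb P^{I_-})\le d_{TV}(\mathbb P^{I_+},\mathbb P^{I_-})$.

*Proof.* We use the four functions theorem [AD]. Suppose nonnegative functions on a finite distributive lattice satisfy $f_1(u)f_2(v)\le f_3(u\wedge v)f_4(u\vee v)$. Then, for all subsets $U,V$,
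$$f_1(U)f_2(V)\le f_3(U\wedge V)f_4(U\vee V).$$
Here $f(U)$ is the sum over $U$, and $U\wedge V$, $U\vee V$ are the sets of pairwise meets and joins. All sums below are finite, so we may work in a large box.

The pairs $(x,y)$ with $y-x\in\{0,1\}$ form a chain. Coordinatewise minima and maxima preserve both strict and weak inequalities between coordinates. Hence valid arrays form a lattice, on which
$$L_m(\omega)L_m(\omega')=L_m(\omega\wedge\omega')L_m(\omega\vee\omega').$$

By Cauchy–Binet, $\det P_m(Y,I)$ is a sum over sequences of increasing tuples from $Y$ to $I$, weighted by products of entries of sum matrices. For the same reasons, the sequences of positive weight form a lattice, and their weights satisfy the same identity. The four functions theorem gives
$$\det P_m(Y,I)\det P_m(Y',I')\le\det P_m(Y\wedge Y',I\wedge I')\det P_m(Y\vee Y',I\vee I').$$
Thus, for $I\le I'$,
$$\mathbb P^I(\omega)\,\mathbb P^{I'}(\omega')\le\mathbb P^I(\omega\wedge\omega')\,\mathbb P^{I'}(\omega\vee\omega'). \tag{11}$$
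Apply the theorem again, with $U$ an increasing set and $V$ the whole lattice. This gives $\mathbb P^I(U)\le\mathbb P^{I'}(U)$, which is Holley's inequality.

Now let $U$ be the upward closure of $\{\omega:\mathbb P^I(\omega)>\mathbb P^{I_-}(\omega)\}$. For $\omega\le\omega'$, (11) gives
$$\mathbb P^{I_-}(\omega')\,\mathbb P^I(\omega)\le\mathbb P^{I_-}(\omega)\,\mathbb P^I(\omega').$$
So $\mathbb P^I\ge\mathbb P^{I_-}$ at every point of $U$. Therefore
$$d_{TV}(\mathbb P^I,\mathbb P^{I_-})=\mathbb P^I(U)-\mathbb P^{I_-}(U)\le\mathbb P^{I_+}(U)-\mathbb P^{I_-}(U).\qquad∎$$

Take $I_-=(n-k(m-1),\dots,n-k,n)$ and $I_+=I_-+km$. Then $I_-\le I_m\le I_+$. By Lemma 9 and the triangle inequality, Theorem 2 reduces to
$$d_{TV}(\mathbb P^{I_\pm},\mathbb Q_m)\le Cm^{5/2}/\sqrt n. \tag{12}$$
In proving this we may assume
$$m^{5/2}\le\delta_0\sqrt n \tag{13}$$
for a small constant $\delta_0$, since otherwise Theorem 2 is trivial. Under (13), $n$ is large and $m\le\delta_0^{2/5}n^{1/5}$.

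## 5. GUE estimates and the lower bound

Let $\gamma$ be the standard normal density. Let $\psi_p=\mathrm{He}_p\sqrt{\gamma/p!}$ be the orthonormal Hermite functions. We use three standard facts (see [Ba], [Ta]).

- **(G1)** The first $N$ rows of the GUE-corners process have density $\prod_{i<i'}(\xi^N_{i'}-\xi^N_i)\prod_i\gamma(\xi^N_i)$ on interlacing arrays. Row $N$ has density $\det[\psi_{p-1}(\xi^N_i)]^2$ on increasing tuples.
- **(G2)** Given that row $N$ equals $\lambda$, row $N-1$ is distributed as the zeros of $\sum_ie_i/(z-\lambda_i)$, where the $e_i$ are independent standard exponentials.
- **(G3)** $\Pr(\max_i|\xi^N_i|>s)\le Ce^{-cs^2}$ for $s\ge C\sqrt N$.

The *gaps* between rows $N-1$ and $N$ are the numbers $\xi^{N-1}_r-\xi^N_r$ and $\xi^N_{r+1}-\xi^{N-1}_r$.

**Lemma 10.** For every $\delta>0$, the expected number of these gaps that are at most $\delta$ is at most $C\delta N^{3/2}$.

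*Proof.* By symmetry it suffices to treat gaps of the first kind. Condition on $\lambda=\xi^N$, and put
$$U_r=\sum_{i\ne r}(\lambda_i-\lambda_r)^{-1},\qquad V_r=\sum_{i\ne r}(\lambda_i-\lambda_r)^{-2}.$$
We claim that $\Pr(\xi^{N-1}_r-\lambda_r\le\delta\mid\lambda)\le\delta(|U_r|+3\sqrt{V_r})$.

This is trivial if $2\delta\sqrt{V_r}\ge1$. Otherwise $|\lambda_i-\lambda_r|>2\delta$ for all $i\ne r$. By (G2), the event is then
$$e_r\le\delta\sum_{i\ne r}\frac{e_i}{\lambda_i-\lambda_r-\delta}.$$
The sum is independent of $e_r$. Its mean is within $2\delta V_r\le\sqrt{V_r}$ of $U_r$, and its standard deviation is at most $2\sqrt{V_r}$. Since $\Pr(e_r\le u)\le|u|$, the claim follows.

We have the algebraic identities $\sum U_r^2=\sum V_r$ and $\sum\lambda_rU_r=-\binom N2$. Integration by parts against the GUE density gives $\mathbb E\sum V_r=\mathbb E\sum(2U_r^2+\lambda_rU_r)$. Hence
$$\mathbb E\sum U_r^2=\mathbb E\sum V_r=\binom N2.$$
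Cauchy–Schwarz finishes the proof. ∎

**Lemma 11.** Assume (13). In the construction of $\mathbb Q_m$, let $\mathcal A$ be the event that the array is valid and all the GUE points used lie in $[-n^{1/10},n^{1/10}]$. Then $\Pr(\mathcal A^c)\le Cm^{5/2}/\sqrt n$.

*Proof.* The weight (4) equals $\prod_{j<l<j^+}e^{-|\theta_l-\theta_j|\,|x_l-y_{l-1}|}$ times a function of the increments $y_l-x_l$ and of the residues of the coordinates modulo $k$. Given these data, the lengths $|x_l-y_{l-1}|$ are independent geometric variables on progressions of step $k$. By (B), their means are at most $C$.

So $W_j<\infty$. Let $\varrho_{j,i}$ be $k$ plus the largest absolute coordinate of the mark of $\Gamma_{j,i}$. Then $\mathbb E\varrho_{j,i}\le C(j^+-j)$. Every coordinate of $\Gamma_{j,i}$ is within $\varrho_{j,i}$ of $\mu_{\theta_j}+\sigma_{\theta_j}\xi^{g_j}_i(\theta_j)$. Note that $\sum_j(j^+-j)\le m|\Theta|\le Cm$.

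Write $\Gamma<\Gamma'$ if every coordinate of $\Gamma$ is less than every coordinate of $\Gamma'$. Suppose that:

1. $\Gamma_{j^+,i}<\Gamma_{j,i}<\Gamma_{j^+,i+1}$ whenever $j^+\le m$;
2. $\Gamma<\Gamma'$ whenever $\Gamma$ has a smaller colour than $\Gamma'$.

Condition 1 implies $\Gamma_{j,i}<\Gamma_{j,i+1}$ for all $j$. Each inequality in (5) is then either part of (3) or a consequence of these comparisons. So the array is valid.

The marks are independent of the GUE points, and their laws do not depend on $i$. By Lemma 10 and Proposition 8(b), condition 1 fails with probability at most
$$\frac{Cm^{3/2}}{\sqrt n}\sum_{j:\,j^+\le m}\mathbb E(\varrho_{j,1}+\varrho_{j^+,1})\le\frac{Cm^{5/2}}{\sqrt n}.$$

By (G3) and (13), the bound on the GUE points fails with probability at most $Ce^{-cn^{1/5}}$. By Proposition 8(b) and (B), the centres $\mu_\vartheta$ increase by at least $cn$ from one colour to the next. So if the GUE bound holds and condition 2 fails, some $\varrho_{j,i}$ exceeds a constant times $n$. By Markov's inequality this has probability at most $Cm^2/n$. ∎

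**Proof of the lower bound in Theorem 1.** Here we do not assume (13). It suffices to bound below the $\mathbb Q_m$-probability of an invalid array. Write $\sigma=\sigma_\vartheta$.

Choose $C_2$ so that $\max_i|\xi^m_i|\le C_2\sqrt m$ with probability at least $1/2$, and condition on such a top row. Take $s=c/\sqrt{mn}$, with $c$ so small that $s\le1/2$ and $sC_2\sqrt m\le k/(2\sigma)$.

Given rows $N,\dots,m$, the lower rows are uniform in the polytope of interlacing arrays below $\xi^N$. This polytope has dimension $\binom N2$. If all gaps between rows $N-1$ and $N$ exceed $k/(2\sigma)$, the lower rows also lie in the polytope below $(1-s)\xi^N$. By scaling, this has conditional probability at most $(1-s)^{\binom N2}$. Multiplying over $2\le N\le m$ gives
$$\Pr\Big(\text{some gap is at most }\frac k{2\sigma}\Big)\ge\frac12\Big(1-e^{-s\binom{m+1}3}\Big)\ge c\min\Big(1,\frac{m^{5/2}}{\sqrt n}\Big). \tag{14}$$

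The $m\times m$ GUE matrix is the sum of its traceless part and an independent scalar $Z\sim N(0,1/m)$. The gaps depend only on the traceless part. Condition on it, and on the event in (14) select one small gap. The variable $\sigma Z/k$ has standard deviation at least $c$, so its fractional part has density bounded below. Hence, with probability at least $c$, the two ends of the gap have the same rounding $[\cdot]_\vartheta$.

Each mark in (2) has probability at least $c$. For a gap of the first kind, giving both points the mark $(0,0)$ violates $x^N_r<y^{N-1}_r$. For a gap of the second kind, giving both the mark $(-1,0)$ violates $y^{N-1}_r\le x^N_{r+1}$. Together with (14), this proves the bound. ∎

## 6. Proof of Theorem 2

Assume (13), and define
$$\tau_\vartheta(y)=\sum_{i\in\mathbb Z}\phi(y+ki)e^{ki\vartheta}=e^{K_y(\vartheta)-\vartheta y}. \tag{15}$$
The columns $I_-$ of $P_m$ are $\phi,E\phi,\dots,E^{m-1}\phi$, in reverse order. The columns $I_+$ are obtained by replacing $\phi$ with $E^{-m}\phi$.

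This replacement adds $km\zeta$ to $K_y$, so it preserves (8), (9) and Proposition 8(a). It multiplies each $\tau_\vartheta$ by a constant, so it leaves $\mathbb Q_m$ unchanged. The proof below, written for $I_-$, therefore proves both cases of (12).

### 6.1. The partition function

Put $p_j=m_{\theta_j}-g_j$, and define
$$\Pi_j(X)=\prod_{j<l\le m}(1-e^{k\theta_l}X),\qquad \beta_\vartheta=\prod_{l\le m:\ \theta_l\ne\vartheta}(1-e^{k(\theta_l-\vartheta)}),\qquad R_j(X)=\frac{\Pi_0(X)}{\beta_{\theta_j}(1-e^{k\theta_j}X)^{g_j}}.$$
Each $R_j$ is a polynomial of degree less than $m$. Let $\vartheta_r$ be the colour of the $r$-th particle on level $m$.

**Lemma 12.** For every valid array,
$$\mathbb P^{I_-}(\omega)=\prod_{j,i}\pi_j(\text{mark of }\Gamma_{j,i})\cdot\left|\det\Big[\frac{R_j(E)\phi\,(y^m_r)}{\tau_{\vartheta_r}(y^m_r)}\Big]\right|. \tag{16}$$

*Proof.* Write $\mathcal Z(f_1,\dots,f_m)=\sum_\omega L_m(\omega)\det[f_p(y^m_r)]$. Since $S_j(1-e^{k\theta_j}E)=D_jA_jS_j$, repeated use of Lemma 5 gives
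$$\mathcal Z\big(\Pi_m(E)\phi,\dots,\Pi_1(E)\phi\big)=\prod_{j=1}^m\langle h_j,\,S_jA_{j+1}S_{j+1}\cdots A_mS_m\phi\rangle. \tag{17}$$

Evaluate the $j$-th factor from left to right. Every intermediate row vector $u$ satisfies $u(y+k)=e^{k\theta_j}u(y)$. If $\theta_l\ne\theta_j$, summing a geometric series gives
$$(uA_l)(x)=|1-e^{k(\theta_l-\theta_j)}|\sum_yu(y)\frac{h_l(x)}{H_l(y)}.$$
Here the sum is over $y>x$ if $\theta_l>\theta_j$, and over $y\le x$ if $\theta_l<\theta_j$, exactly as in (3). If $\theta_l=\theta_j$, then
$$uA_l=\Big(\sum_{0\le y<k}u(y)/H_l(y)\Big)h_l.$$
Finally, $\langle u,\phi\rangle=\sum_{0\le y<k}u(y)\tau_{\theta_j}(y)$. So the $j$-th factor of (17) is
$$|q_j|\prod_{l\ge j:\ \theta_l=\theta_j}W_l,\qquad\text{where}\quad q_j=\prod_{l>j:\ \theta_l\ne\theta_j}(1-e^{k(\theta_l-\theta_j)}).$$

The quotient $R_j/\Pi_j$ is a polynomial, equal to $1/q_j$ at $X=e^{-k\theta_j}$. So $R_j-\Pi_j/q_j$ is divisible by $\Pi_{j-1}$ and has degree less than $m$. It therefore lies in the span of $\Pi_1,\dots,\Pi_{j-1}$. Thus the $R_j$ form a basis of the polynomials of degree less than $m$, and
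$$|\mathcal Z(R_1(E)\phi,\dots,R_m(E)\phi)|=\prod_jW_j^{g_j}.$$

Grouping the factors of $L_m$ by threads gives
$$L_m(\omega)=\frac{\prod_{j,i}\mathrm{wt}_j(\Gamma_{j,i})}{\prod_r\tau_{\vartheta_r}(y^m_r)}.$$
The last two identities give (16). ∎

### 6.2. A local limit theorem

Put $\Lambda_{\vartheta,p}=(k/\sigma_\vartheta)^p\sqrt{p!}$ and $J=[-n^{1/10},n^{1/10}]$.

**Lemma 13.** Let $\vartheta\in\Theta$ and $0\le p\le m$. Let $R$ be a polynomial with
$$R(e^{-k(\vartheta+v)})=(kv)^p\,\Omega(v),$$
where $\Omega$ is entire, $\Omega(0)=1$, and $|\Omega(v)|\le e^{Cm|v|}$ for $|v|\le4$. For $\xi\in J$ and integers $y$ with $|y-\mu_\vartheta-\sigma_\vartheta\xi|\le k$,
$$\frac{R(E)\phi\,(y)}{\tau_\vartheta(y)}=\frac k{\sigma_\vartheta}\Lambda_{\vartheta,p}\sqrt{\gamma(\xi)}\,\big(\psi_p(\xi)+\mathrm{err}\big),\qquad|\mathrm{err}|\le\mathcal E_p(\xi).$$
Here $\mathcal E_p$ does not depend on $y$, and $\|\mathcal E_p\|_{L^2(J)}\le Cm^{3/2}/\sqrt n$.

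*Proof.* Write $\sigma=\sigma_\vartheta$. By Fourier inversion on $y+k\mathbb Z$, the left side is $(k/\sigma)^{p+1}$ times
$$\frac1{2\pi}\int_{|s|\le\pi\sigma/k}z^p\,\Omega(z/\sigma)\,e^{K_y(\vartheta+z/\sigma)-K_y(\vartheta)-zy/\sigma}\,ds,\qquad z=\frac\xi2+\mathrm is. \tag{18}$$
On this line,
$$|e^{z^2/2-z\xi}|=e^{-\xi^2/4}e^{-|z|^2/2},\qquad \frac1{2\pi}\int_{\mathbb R}z^pe^{z^2/2-z\xi}\,ds=\sqrt{p!\,\gamma(\xi)}\;\psi_p(\xi). \tag{19}$$

*Central part.* Let $|s|\le n^{1/8}$. By (8) and Proposition 8, the exponent in (18) is
$$\frac{z^2}2-z\xi+\alpha z+\alpha_3z^3+O\Big(\frac{m|z|^2+|z|^4}n\Big),$$
with $|\alpha|\le Cm/\sqrt n$ and $|\alpha_3|\le C/\sqrt n$. Cauchy's estimates give $|\Omega'(0)|\le Cm$ and $\Omega(v)=1+\Omega'(0)v+O(m^2|v|^2)$ for $|v|\le1/m$.

By (13), both $m|z|/\sqrt n$ and $|z|^3/\sqrt n$ are small. So the integrand is
$$z^pe^{z^2/2-z\xi}\Big(1+\alpha_1z+\alpha_3z^3+O\big((m+|z|^2)^3/n\big)\Big),\qquad|\alpha_1|\le Cm/\sqrt n. \tag{20}$$

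*Tails.* The exponential factor in (18) is bounded at $s=0$. By (9), for $|s|>n^{1/8}$ the integrand is at most $Ce^{Cm\log n-cs^2}$. This region contributes $O(e^{-cn^{1/4}})$. So do the tails of the three explicit terms in (20). Since $\sqrt{\gamma}\ge ce^{-n^{1/5}}$ on $J$, all these tails contribute $O(n^{-2})$ to err.

By (19), we may therefore take
$$\mathcal E_p=\frac{Cm^{3/2}}{\sqrt n}\big(|\psi_{p+1}|+|\psi_{p+3}|\big)+\frac C{n^2}+\frac Cn\,\mathcal F_p,$$
where
$$\mathcal F_p(\xi)=\frac1{\sqrt{p!}}\int_{\mathbb R}|z|^p(m+|z|^2)^3e^{-|z|^2/2}\,ds .$$
Cauchy–Schwarz and $\int(m+|z|^2)^{-1}ds\le\pi$ give
$$\|\mathcal F_p\|_2^2\le\frac C{p!}\int_{\mathbb C}|z|^{2p}(m+|z|^2)^7e^{-|z|^2}\,d^2z\le Cm^7 .$$
Finally, $m^{7/2}/n\le m^{3/2}/\sqrt n$ by (13). ∎

### 6.3. Comparing the determinants

At $X=e^{-k(\vartheta+v)}$ with $|v|\le4$, a factor $1-e^{k\theta_l}X$ equals $kv\,(1+O(|v|))$ if $\theta_l=\vartheta$. Otherwise, by (B), it equals $(1-e^{k(\theta_l-\vartheta)})(1+O(|v|))$.

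So for $\vartheta=\theta_j$, Lemma 13 applies to $R_j$ with $p=p_j$. For $\vartheta\ne\theta_j$, it applies with $p=m_\vartheta$ to $R_j$ divided by the constant
$$\frac{\beta_\vartheta}{\beta_{\theta_j}}\,(1-e^{k(\theta_j-\vartheta)})^{-g_j}.$$

Let $\mathcal X=\Theta\times\mathbb R\times\{0,\dots,k-1\}$. On the component $\vartheta$, use Lebesgue measure times the law of the last coordinate of a mark of colour $\vartheta$ that reaches level $m$. For $\mathbf x=(\vartheta,\xi,s)$, put $y=[\xi]_\vartheta+s$ and
$$u_j(\mathbf x)=\psi_{p_j}(\xi)\,\mathbf 1_{\vartheta=\theta_j}.$$
The functions $u_1,\dots,u_m$ are orthonormal in $L^2(\mathcal X)$.

Let $\nu_\vartheta=\beta_\vartheta\Lambda_{\vartheta,m_\vartheta}$. For $\xi\notin J$ put $v_j=u_j$. For $\xi\in J$ define $v_j(\mathbf x)$ by
$$\frac{R_j(E)\phi\,(y)}{\tau_\vartheta(y)}=\frac k{\sigma_\vartheta}\sqrt{\gamma(\xi)}\;\frac{\nu_\vartheta}{\nu_{\theta_j}}\,\Lambda_{\theta_j,p_j}\;v_j(\mathbf x). \tag{21}$$
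If $\vartheta=\theta_j$, Lemma 13 gives $|v_j-u_j|\le\mathcal E_{p_j}$. If $\vartheta\ne\theta_j$, it gives
$$|v_j|\le|1-e^{k(\theta_j-\vartheta)}|^{-g_j}\,\frac{\Lambda_{\theta_j,p_j+g_j}}{\Lambda_{\theta_j,p_j}}\big(|\psi_{m_\vartheta}|+\mathcal E_{m_\vartheta}\big)\le\big(C\sqrt{m/n}\big)^{g_j}\big(|\psi_{m_\vartheta}|+\mathcal E_{m_\vartheta}\big).$$
Since $g_j\ge1$ and $|\Theta|\le C$,
$$\|v_j-u_j\|_{L^2(\mathcal X)}\le Cm^{3/2}/\sqrt n. \tag{22}$$

Let $\tilde{\mathbb Q}$ be the joint law of the GUE points and the marks, before rounding. A valid array determines its marks and a box of possible GUE coordinates, of volume $\prod_j(k/\sigma_{\theta_j})^{g_j}$. Define $\tilde{\mathbb P}$ by spreading the $\mathbb P^{I_-}$-mass of each array uniformly over its box. Then
$$d_{TV}(\mathbb P^{I_-},\mathbb Q_m)\le d_{TV}(\tilde{\mathbb P},\tilde{\mathbb Q}).$$

Let $\mathbf x_1,\dots,\mathbf x_m\in\mathcal X$ describe the particles on level $m$, and let $\xi_r$ be their real coordinates. Substitute (21) into (16). The factors $\nu$ cancel, because the row colours are a permutation of the column colours. The powers of $k/\sigma_\vartheta$ give exactly the volume of the box, because $\sum(1+p_j)=\sum g_j$ within each colour.

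So on the event $\mathcal A$ of Lemma 11, the density of $\tilde{\mathbb P}$ with respect to Lebesgue measure times the laws of the marks is
$$\prod_r\sqrt{\gamma(\xi_r)}\;\prod_j\sqrt{p_j!}\;\big|\det[v_j(\mathbf x_r)]\big|.$$
By (G1), the density of $\tilde{\mathbb Q}$ on its support is the same expression with $u_j$ in place of $v_j$. Both are probability measures, so
$$d_{TV}(\tilde{\mathbb P},\tilde{\mathbb Q})=\mathbb E_{\tilde{\mathbb Q}}\Big(1-\frac{d\tilde{\mathbb P}}{d\tilde{\mathbb Q}}\Big)_+\le\tilde{\mathbb Q}(\mathcal A^c)+\mathbb E_{\tilde{\mathbb Q}}\Big|1-\frac{\det[v_j(\mathbf x_r)]}{\det[u_j(\mathbf x_r)]}\Big|.$$

By (G1), under $\tilde{\mathbb Q}$ the points $\mathbf x_r$, listed in random order, have density $\det[u_j(\mathbf x_r)]^2/m!$ on $\mathcal X^m$. By Cauchy–Schwarz, the last expectation is at most
$$\Big(\frac1{m!}\int_{\mathcal X^m}\big(\det[v_j(\mathbf x_r)]-\det[u_j(\mathbf x_r)]\big)^2\Big)^{1/2}\le\prod_{j=1}^m\big(1+\|v_j-u_j\|\big)-1 .$$
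For the last inequality, expand multilinearly and use $\frac1{m!}\int\det[f_j(\mathbf x_r)]^2=\det[\langle f_i,f_j\rangle]\le\prod\|f_j\|^2$.

By (22) and (13), the right side is at most $Cm^{5/2}/\sqrt n$. With Lemma 11 this proves (12). Theorems 1 and 2 follow. ∎

## 7. Proof of Theorem 3

Constants may now depend on the weights. Since $\hat D_j\hat A_j=1-e^{k\theta_j}/z$,
$$T(z)=\prod_{j=1}^\ell(1-e^{k\theta_j}/z)^{-1}\cdot\hat A_1\hat S_1\cdots\hat A_\ell\hat S_\ell .$$
For $z>0$, the matrix product on the right has positive entries. By Perron–Frobenius, its leading eigenvalue is positive, simple and analytic in $z$. So the positive axis lifts to $\mathcal R$, with $z$ as a local coordinate, and $w$ has poles of total order $\ell$ there. As functions on $\mathcal R$, therefore,
$$\deg w\ge\ell,\qquad\deg z\le k. \tag{23}$$

Let $\chi$ be the left eigenvector of $T$ for $w$, normalized to have sum one. Its entries are rational in $(z,w)$ and positive on the lifted axis. Let $\mathcal D_0$ be an effective divisor bounding their poles.

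Let $f_\ell$ be column $n$ of $P_\ell$. By (6), for $\ell<j\le n$ there are $f_j$ in the span of the columns $I_j$ of $P_j$ with $D_jf_{j-1}=S_jf_j$. All of them are supported in $[1,n]$. So the vectors $\hat f_j(z)=(\sum_if_j(y+ki)z^i)_{y=1}^k$ have polynomial entries of degree at most $n/k$. With $N=\lfloor n/\ell\rfloor-1$,
$$\Phi:=\chi\hat f_\ell=w^N\chi\hat f_{(N+1)\ell}.$$
This meromorphic function is positive on the lifted axis, so it is not identically zero. Use the second expression at the zeros of $w$ and the first elsewhere. This gives
$$\operatorname{div}\Phi\ge N(w)_0-\frac nk(z)_\infty-\mathcal D_0 .$$

Take degrees and let $n\to\infty$. We get $\deg w/\ell\le\deg z/k$. So both inequalities in (23) are equalities, and $\deg\mathcal D=0$.

The divisor $\mathcal D_n=\operatorname{div}\Phi-n\mathcal D$ has degree zero. It is bounded below by the fixed divisor $-\mathcal D_0-2(w)_0$. Hence the sum of the absolute values of its coefficients is bounded in $n$.

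Use the local coordinate $\zeta$, with $z=e^{k\zeta}$, near $\zeta=\vartheta$. With $K_y$ defined for $m=\ell$,
$$\Phi=\sum_{y=1}^k\chi_y\,e^{-\zeta y}\,e^{K_y(\zeta)} .$$
Fix a small disc in $\Sigma$ around $\vartheta$ on which $w$ has no zero and $|\arg(\chi_ye^{-\zeta y})|<\pi/4$ for all $y$. By Lemma 7, $\Phi e^{-K_1}$ has positive real part on this disc. This has two consequences.

First, as in (7), the first two derivatives of $\log\Phi$ at $\vartheta$ differ from those of $K_1$ by $O(1)$. By Proposition 8(a), they differ from those of $K$ by $O(1)$.

Second, the support of $\mathcal D_n$ avoids the disc. Up to an additive constant, $\log|\Phi|-n\mathcal G$ is the Green potential of $\mathcal D_n$. A Green function of the compact surface $\mathcal R$ is smooth off the diagonal, and $\mathcal D_n$ has bounded mass. So the first two derivatives of this potential at $\vartheta$ are $O(1)$.

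Together these give $K^{(i)}(\vartheta)=nG^{(i)}(\vartheta)+O(1)$ for $i=1,2$. Proposition 8(b) gives $G''(\vartheta)>0$. ∎

## 8. The models of [RR] and [BB]

The laws of $x$ and $y$ modulo $k$ under (2) are proportional, respectively, to
$$\frac{h_j(x)}{h_{j+1}(x)}\Big(\frac{d_j(x)}{b_{j+1}(x)}+\frac{c_j(x+1)}{a_{j+1}(x+1)}\Big)\qquad\text{and}\qquad\frac{h_j(y)}{h_{j+1}(y)}\cdot\frac{a_j(y)d_j(y)+b_j(y)c_j(y)}{a_j(y)\,b_{j+1}(y)}. \tag{24}$$

**The general model of [RR, §4.2].** It has face weights $a,b,c,d$ and bias $\lambda$. In our notation:

- for $j+y$ even, $a_j(y)=d_j(y)=ac\sqrt\lambda$ and $b_j(y)=c_j(y)=ad$;
- for $j+y$ odd, $a_j(y)=d_j(y)=bd\sqrt\lambda$ and $b_j(y)=c_j(y)=bc$.

All $\theta_j$ equal $\frac12\log\lambda$, so Theorem 1 applies. By (24), the odds of even to odd are
$$c^2(\lambda a^2+b^2):d^2(a^2+\lambda b^2)\quad\text{for }j+x,\qquad a^2(\lambda c^2+d^2):b^2(c^2+\lambda d^2)\quad\text{for }j+y.$$
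The blue particles of [RR] have position $y-1$. So these are exactly the marking factors predicted there, now proved jointly on all levels. Setting $c=d=\lambda=1$ gives the model of their main theorem.

**The model of [BB].** After a left–right reflection, their weights are $a_j(y)=\beta_{\ell+1-j}^{(-1)^y}$, $c_j(y)=\alpha_{\ell+1-j}^{(-1)^y}$ and $b_j=d_j=1$. All $\theta_j$ vanish. By (24), the position $y-1$ is odd with probability
$$\frac{\alpha_{\ell+1-j}}{\alpha_{\ell+1-j}+\beta_{\ell-j}},$$
which is their marking function. Neither their condition $\prod\alpha_i=\prod\beta_i$ nor their genus assumption is needed.

## References

- [AD] R. Ahlswede, D. E. Daykin, *An inequality for the weights of two families of sets, their unions and intersections*, Z. Wahrsch. Verw. Gebiete 43 (1978).
- [AG] A. Aggarwal, V. Gorin, *Gaussian unitary ensemble in random lozenge tilings*, Probab. Theory Related Fields 184 (2022).
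- [Ba] Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001).
- [BB] T. Berggren, N. Bradinoff, *Marked GUE-corners process in doubly periodic dimer models*, arXiv:2603.27906.
- [BBo] T. Berggren, A. Borodin, *Geometry of the doubly periodic Aztec dimer model*, arXiv:2306.07482.
- [CD] S. Chhita, M. Duits, *On the domino shuffle and matrix refactorizations*, arXiv:2208.01344.
- [DV] M. Duits, R. Van Peski, *The Gamma-disordered Aztec diamond*, arXiv:2512.03033.
- [FF] B. Fleming, P. Forrester, *Interlaced particle systems and tilings of the Aztec diamond*, J. Stat. Phys. 142 (2011).
- [JN] K. Johansson, E. Nordenstam, *Eigenvalues of GUE minors*, Electron. J. Probab. 11 (2006).
- [Li] Z. Li, *Independent GUE minor processes of perfect matchings on rail-yard graphs*, arXiv:2407.14626.
- [Mk] S. Mkrtchyan, *Turning point processes in plane partitions with periodic weights of arbitrary period*, arXiv:1908.01246.
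- [Pr] J. Propp, *Generalized domino-shuffling*, Theoret. Comput. Sci. 303 (2003).
- [RR] N. Robert, P. Ruelle, *GUE-corners process in two-periodic Aztec diamonds*, arXiv:2509.14071.
- [Ta] T. Tao, *Topics in Random Matrix Theory*, American Mathematical Society, 2012.
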